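\documentclass[12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\ff}{\mathcal F}
\newcommand{\pp}{\mathcal P}
\newcommand{\g}{\mathcal G}
\newcommand{\yy}{\mathcal Y}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem{thm}{Theorem}
\newtheorem{cla}[thm]{Claim}
\newtheorem*{conj}{Conjecture}
\title{Families of sets with no matchings of size $s$\\ on large ground sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How large can a family of subsets of $[n]$ be if it has no $s$ pairwise disjoint members? Write $n=s(m+1)-\ell$. The answer was found by Kleitman for $\ell=1$, and by Quinn and by Frankl and Kupavskii for $\ell=2$. Frankl and Kupavskii conjectured a formula for all $\ell\le\lceil s/2\rceil$. Earlier results on the conjecture for $\ell\ge3$ require $m\le2$ or $s$ large in terms of $m$. We prove it for every $s$, provided that $n$ exceeds an absolute constant, so at most finitely many cases remain. The proof is a reduction to the Erd\H os Matching Conjecture for almost perfect matchings, which was recently established on large ground sets.
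\end{abstract}

\section{Introduction}
We write $[n]=\{1,\dots,n\}$ and $[a,b]=\{a,\dots,b\}$. For a family $\ff\subset2^{[n]}$, let $\ff^{(k)}$ consist of its $k$-element members, and let $\nu(\ff)$ be the largest size of a \textit{matching}, that is, a collection of pairwise disjoint members. Erd\H os asked for the value of
$$e(n,s):=\max\{|\ff|:\ff\subset2^{[n]},\ \nu(\ff)<s\}.$$
Write $n=s(m+1)-\ell$ with $m\ge1$ and $1\le\ell\le s$, and put
$$\pp=\pp(s,m,\ell):=\{F\subset[n]:|F|+|F\cap[\ell-1]|\ge m+1\}.$$
If the elements of $[\ell-1]$ get weight 2 and the others get weight 1, then $[n]$ weighs $s(m+1)-1$. Hence $\nu(\pp)<s$.

Kleitman \cite{Kl} solved the cases $\ell=1$ and $\ell=s$, and in the first of them the answer is $|\pp|$. For $\ell=2$, the equality $e(n,s)=|\pp|$ is due to Quinn \cite{Q} when $s=3$, and to Frankl and Kupavskii when $s\ge5$ \cite{FK1} and when $s=3,4$ \cite{FK2}. These are the first two cases of the following conjecture.

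\begin{conj}[Frankl and Kupavskii \cite{FK1}]
Let $s\ge2$, $m\ge1$, $1\le\ell\le\lceil s/2\rceil$ and $n=s(m+1)-\ell$. Then $e(n,s)=|\pp(s,m,\ell)|$.
\end{conj}

The conjecture was verified in \cite{FK1} for $m=1$ and for $s\ge\ell m+3\ell+3$. Kupavskii and Sokolov proved it for $m=2$ \cite{KS1}, and for $\ell\le(\frac12-\varepsilon)s$ when $s\ge s_0(m,\varepsilon)$ \cite{KS2}. Chi and Wang \cite{CW} proved it for $m\ge3$ and $s\ge s_0(m)$. Under the same assumption, Chi, Kupavskii, Sokolov and Wang \cite{CKSW} determined $e(n,s)$ for all $\ell$. For any given $s$ and $3\le\ell\le\lceil s/2\rceil$, these results cover only finitely many $n$. We prove the conjecture for all but finitely many triples $(s,m,\ell)$.

\begin{thm}\label{thm1}
There is an absolute constant $n_0$ such that $e(n,s)=|\pp(s,m,\ell)|$ whenever $s\ge2$, $m\ge1$, $1\le\ell\le\lceil s/2\rceil$ and $n=s(m+1)-\ell\ge n_0$.
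\end{thm}

The new part of Theorem~\ref{thm1} is the following statement, in which $m_0$ does not depend on $s$.

\begin{thm}\label{thm2}
There is an absolute constant $m_0$ with the following property. Let $m\ge m_0$, $3\le\ell\le\lceil s/2\rceil$ and $n=s(m+1)-\ell$. If $\ff\subset2^{[n]}$ and $\nu(\ff)<s$, then $|\ff|\le|\pp(s,m,\ell)|$, with equality only if $\ff$ is isomorphic to $\pp(s,m,\ell)$.
\end{thm}

The constants are not explicit, and we do not settle the remaining cases with $n<n_0$. The proof relies on the recent theorem of Iarovikova et al.\ \cite{EMC} on the Erd\H os Matching Conjecture, stated below as Theorem~\ref{emc}.

Earlier work, such as \cite{KS2}, shows that $\nu(\ff^{(m)})<\ell$ and then applies results on uniform families with no matching of size $\ell$. This is hard to do for large $m$, since such a matching may force only a tiny proportion of the $(m+1)$-sets out of $\ff$. We instead encode the layers $m,m+1,\dots$ of $\ff$ in a single $m$-uniform family with no matching of size $s$, on a ground set of size slightly above $sm$. The encoding turns $\pp$ into the family of all sets meeting a fixed $(s-1)$-set.

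For the layers below $m$ we average over partitions. This idea goes back to \cite{Kl}, and our use of the element $\ell$ follows Frankl \cite{F2}. Plain averaging falls slightly short, and we make up the difference by letting two random sets exchange their tails at a stopping time. That step is in the spirit of the Friedgut--Kalai--Naor theorem \cite{FKN} and of the Hoffmann-J\o rgensen inequality \cite{HJ}, although it uses neither.

\section{Preliminaries}
A family is an \textit{up-set} if it is closed under taking supersets. It is \textit{shifted} if, together with a set, it contains every set of the same size obtained by decreasing some elements. For $i<j$, the $(i,j)$-\textit{shift} replaces $j$ by $i$ in each member containing $j$ but not $i$, unless the resulting set is already present. Shifts preserve the size and do not increase $\nu$, and repeated shifts lead to a shifted family \cite{F1}. We write $t_+=\max\{t,0\}$.

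\begin{thm}[{\cite[Theorem 1]{EMC}}]\label{emc}
There is an absolute constant $t_0$ such that the following holds for $s,k\ge2$ and $t\ge\max\{t_0,sk\}$. If $\g\subset\binom{[t]}k$ and $\nu(\g)<s$, then
$$|\g|\le\max\Big\{\binom tk-\binom{t-s+1}k,\ \binom{sk-1}k\Big\}.$$
\end{thm}

Let $A,A'$ be random disjoint $k$-subsets of a $t$-set, where $t\ge 2k+1$. The normalized eigenvalues of the Kneser graph are $(-1)^i\binom ki/\binom{t-k}i$ for $0\le i\le k$ (see \cite{Lo}). Hence any real functions $\phi,\psi$ satisfy
\begin{align}
|\Cov(\phi(A),\psi(A'))|&\le\frac k{t-k}\sqrt{\Var\phi\,\Var\psi},\label{kn1}\\
\Cov(\phi(A),\phi(A'))&\le\frac{k(k-1)}{(t-k)(t-k-1)}\Var\phi.\label{kn2}
\end{align}
Conditional expectation does not increase variance. So both bounds remain true if the functions are evaluated at independent random orderings of $A$ and $A'$, and \eqref{kn1} also holds for independent random subsets of $A$ and $A'$ of prescribed sizes.

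\begin{cla}\label{neutral}
Let $\mathcal H\subset\binom{[t]}k$ be shifted, where $t\ge2k$. Let $A$ be a random $k$-set, and obtain $A'$ by exchanging a random element of $A$ for a random element outside $A$. The probability that exactly one of $A,A'$ lies in $\mathcal H$ is at most $4/\sqrt k$.
\end{cla}
\begin{proof}
Put $h=\Pr[A\in\mathcal H]$ and $h_z=\Pr[A\in\mathcal H\mid z\in A]$. Given the exchanged elements $z,z'$, the probability in question is $\frac{t-1}{t-k}|h_z-h_{z'}|\le2|h_z-h_{z'}|$, by shiftedness. It remains to note that
$$\frac kt\sum_z|h_z-h|=\Cov\Big(1_{A\in\mathcal H},\ \sum_{z\in A}\mathrm{sign}(h_z-h)\Big)\le\sqrt k.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{thm2} for shifted families}
In this section we show that, for $m\ge m_0$, the only shifted up-set $\ff$ with $\nu(\ff)<s$ and $|\ff|\ge|\pp|$ is $\pp$. Suppose that there is a sequence of counterexamples with $m\to\infty$. After passing to a subsequence, either $s$ and $\ell$ are constant (the \textit{bounded case}), or $s\to\infty$ (the \textit{unbounded case}). Asymptotic notation refers to this sequence, and we discard its initial terms when needed. Put
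$$r=\ell-1,\quad c=s-\ell,\quad p=\frac1s,\quad q=1-p,\quad\lambda=\frac1{s-1},\quad X=[\ell+1,n],\quad N=|X|.$$
Then $n=sm+c$ and $r+c=s-1$. Our assumptions give
$$c\ge r\ge2,\qquad r\lambda\le\tfrac12\le c\lambda,\qquad\lambda\le\tfrac14,\qquad q^{-\ell}<2,\qquad N\ge sm-1.$$
For $N\le t\le n+c$ we have $\binom tm=O\big(\binom Nm\big)$. For the same $t$, the ratio $\binom t{k-1}/\binom tk$ is at most $\lambda$ if $k\le m$, and equals $(1+o(1))\lambda$ if $k=m+o(m)$.

The sets in $\yy:=2^{[n]}\setminus\ff$ are called \textit{missing}. Define
$$D_k=\frac{|\ff^{(m+1-k)}|-|\pp^{(m+1-k)}|}{\binom Nm},\qquad Y=\frac{\sum_{k>m}|\yy^{(k)}|}{\binom Nm},\qquad M=\frac{|\pp^{(m)}\setminus\ff|}{\binom Nm},$$
and $\Lambda=D_1+\lambda^{-1}\sum_{k\ge2}D_k$. The assumption $|\ff|\ge|\pp|$ says that
\begin{equation}\label{main}
Y\le\sum_{k\ge1}D_k=(1-\lambda)D_1+\lambda\Lambda.
\end{equation}
In particular, $Y=O(1)$. We bound $D_1$ at Stages 1 and 2, and $\Lambda$ at Stages 3--5.

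\bigskip\noindent\textbf{Stage 1. Encoding the upper layers in a uniform family.}

For $A\subset[n]$, let $a_i(A)$ be the $i$-th largest element of $[n]\setminus A$, and put $A[J]=A\cup\{a_i(A):i\in J\}$. Let $Z_i$ be the number of successes before the $i$-th failure in independent trials with success probability $p$, so that $\Pr[Z_i=k]=\binom{k+i-1}kq^ip^k$. Put
$$\kappa=\Big(s-\frac23\Big)\lambda,\qquad\varepsilon_s=\sum_{j=1}^{s-3}\E\bigg(\binom{Z_{s-2-j}}j-\kappa(s-1)^j\bigg)_+.$$
We need the estimates
\begin{equation}\label{eps}
\varepsilon_5<0.00162,\qquad\varepsilon_6<0.0005,\qquad\varepsilon_s<\frac1{200s^2}\quad\text{for }s\ge7.
\end{equation}
Only values $Z_i\ge s$ contribute to $\varepsilon_s$. For $s\ge15$ this gives $\varepsilon_s\le\sum_{k\ge s}2^k\Pr[Z_{s-3}=k]\le\frac1{16}\sum_{k\ge s}(8/s)^k$, which suffices. For smaller $s$ we sum the series directly. The two terms of $\varepsilon_5$ are $0.001546\ldots$ and $0.000070\ldots$. Further, $\varepsilon_6<4.3\cdot10^{-4}$, $\varepsilon_7<10^{-4}$, and $\varepsilon_s<2\cdot10^{-5}$ for $8\le s\le14$.

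\begin{cla}\label{top}
In the bounded case, $D_1\le\kappa Y+q^{-\ell}\varepsilon_s+o(1)$. In the unbounded case, $D_1\le o(1)Y+o(\lambda^2)$.
\end{cla}
\begin{proof}
\textit{The bounded case.} Choose distinct elements $z_1,\dots,z_c\in[n]$ at random. Put $J(A)=\{i:z_i\in A\}$ and
$$\g=\Big\{A\in\binom{[n]}m:A[J(A)]\in\ff\Big\}.$$
Suppose that $A_1,\dots,A_s\in\g$ are disjoint, and let $u_1>\dots>u_c$ be the elements they leave uncovered. Then $u_i\le a_i(A_t)$ for all $i,t$. By shiftedness, the sets $A_t\cup\{u_i:i\in J(A_t)\}$ form a matching in $\ff$, which is impossible. Thus $\nu(\g)<s$.

Divided by $\binom nm$, the two expressions in Theorem~\ref{emc} tend to $1-q^{s-1}$ and $q^{c+1}$. The first is larger, because $q^{(s+1)/2}+q^{s-1}<1$. (For $s\ge8$ this sum is below $e^{-1/2}+(7/8)^7<1$, and $s=5,6,7$ are checked directly.) So the complement of $\g$ has density at least $q^{s-1}-o(1)$.

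Let $y_k=|\yy^{(k)}|/\binom nk$. We average over the $z_i$, divide by $q^c$, and use $\binom nm\sim\lambda^j\binom n{m+j}$. This gives
$$q^r-o(1)\le y_m+\sum_{j=1}^c\binom n{m+j}^{-1}\Big|\Big\{(A,J)\in\binom{[n]}m\times\binom{[c]}j:A[J]\in\yy\Big\}\Big|.$$
Given $H=A[J]$, the pair $(A,J)$ is determined by $H\setminus A$, and all elements of this set exceed $a_{c-j+1}(H)$. So $H$ arises from at most $\binom Zj$ pairs, where $Z$ is the number of elements of $H$ above $a_{c-j+1}(H)$. For a uniformly random $(m+j)$-set $H$, the variable $Z$ has uniformly exponential tails and tends in distribution to $Z_{c-j+1}$. Since $c\le s-3$, we obtain
$$q^r-y_m\le\kappa\sum_{j=1}^c\lambda^{-j}y_{m+j}+\varepsilon_s+o(1).$$
Multiplying by $\binom nm/\binom Nm\sim q^{-\ell}$ gives the assertion.

\textit{The unbounded case.} This time let $z_1,\dots,z_c$ be new elements outside $[n]$. Every $m$-subset of the enlarged ground set has the form $A=U\cup\{z_i:i\in J\}$ with $U\subset[n]$. Writing $j=|J|$, we put $A$ in $\g$ if $U\big[J\cup[c+1,c+j]\big]\in\ff$.

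A matching of size $s$ in $\g$ that uses $t$ new elements leaves $c+t$ elements $u_1>\dots>u_{c+t}$ of $[n]$ uncovered. Replace each used $z_i$ by $u_i$ together with one of $u_{c+1},\dots,u_{c+t}$, taking each of the latter once. By shiftedness we get a matching in $\ff$. So again $\nu(\g)<s$.

Divided by $\binom{n+c}m$, the first expression in Theorem~\ref{emc} now tends to $1-1/e$, while the second is at most $1/e+o(1)$. Hence $\g$ has at least $\binom{n+c-s+1}m=\binom{n-r}m$ non-members. Those with $J=\emptyset$ form $\yy^{(m)}$. Therefore at least $\binom{n-r}m-|\yy^{(m)}|=D_1\binom Nm$ non-members have $J\ne\emptyset$.

Call $A$ \textit{typical} if it contains at most $\log s$ elements of $[n-2s+1,n]\cup\{z_1,\dots,z_c\}$. The proportion of the other sets is at most $3^k/k!$ with $k=\lceil\log s\rceil$, which is $o(\lambda^2)$. Let $A\notin\g$ be typical with $j\ge1$. By shiftedness, $H=U[J\cup J']$ is missing for every $j$-set $J'\subset[c]\setminus J$, and there are at least $(s/(3\log s))^j$ such $J'$. The elements of $H\setminus U$ are among the $3\log s$ largest elements of $H$, so each $H$ arises at most $(3\log s)^{2j}$ times. Consequently
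$$D_1\binom Nm\le\sum_{j\ge1}\Big(\frac{27\log^3s}s\Big)^j|\yy^{(m+j)}|+o(\lambda^2)\binom Nm.\qedhere$$
\end{proof}

\medskip\noindent\textbf{Stage 2. Families close to $\pp$.}

Let $\rho$ be the proportion of $m$-subsets of $[\ell,n]$ that belong to $\ff$.

\begin{cla}\label{local}
{\rm(i)} If $\rho\le\lambda/4$, then $D_1\le Y+o(1)$. {\rm(ii)} If $M+Y=o(\lambda)$, then $\ff=\pp$.
\end{cla}
\begin{proof}
For $i\in[r]$, let $b_i$ be the proportion of $(m-1)$-sets $U\subset[\ell,n]$ for which $U\cup\{i\}$ is missing. Let $b_0$ be the proportion of missing $(m+1)$-subsets of $[\ell,n]$, and put $W=\lambda\sum_{i=1}^rb_i+b_0/\lambda$. The missing sets just counted lie in $\pp\setminus\ff$. Their number is $(1+o(1))W\binom{N+1}m$, and it is at most $(M+Y)\binom Nm$.

For $S\subset[r]$ of size $j\le m/2$, let $\rho_S$ be the proportion of $(m-2j)$-sets $A\subset[\ell,n]$ with $S\cup A\in\ff$. Split $[\ell,n]$ at random into an $(m-2j)$-set $A$, sets $U_i$ of size $m-1$ for $i\in[r]\setminus S$, and $c+j$ sets of size $m+1$. If $S\cup A\in\ff$, then one of the sets $U_i\cup\{i\}$ or one of the $(m+1)$-sets is missing. The union bound and \eqref{kn1} give
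$$\rho_S\le\rho_S\frac W\lambda+(1+o(1))\lambda\sqrt{\rho_S}\Big(\sum_{i\in[r]\setminus S}\sqrt{b_i}+(c+j)\sqrt{b_0}\Big).$$
Put $v=(r-j)\lambda\le\frac12$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{hoff}
\rho_S(1-W/\lambda)_+^2\le(1+o(1))\big(v+\lambda(1-v)^2\big)W\le\Big(\frac9{16}+o(1)\Big)W.
\end{equation}

(i) We have $\rho\le(1+o(1))W$. This is clear if $W\ge\lambda/4$, and otherwise it follows from \eqref{hoff} with $S=\emptyset$. Now use $(D_1+M)\binom Nm=\rho\binom{N+1}m$.

(ii) Here $W=o(\lambda)$. The members of $\ff\setminus\pp$ have the form $S\cup A$ with $S\subset[r]$, $A\subset[\ell,n]$ and $|A|\le m-2|S|$. As $\ff$ is an up-set, their proportion for given $S$ and $|A|$ is at most $\rho_S$. So \eqref{hoff} yields
$$|\ff\setminus\pp|\le\frac{(1+\lambda^2)^r}{1-\lambda}\Big(\frac9{16}+o(1)\Big)W\binom{N+1}m\le0.9\,|\pp\setminus\ff|,$$
since the first fraction is at most $\frac43e^{1/8}$. Together with $|\ff|\ge|\pp|$, this forces $\ff=\pp$.
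\end{proof}

\medskip\noindent\textbf{Stage 3. Exchanging tails.}

Let the integer $L$ tend to infinity sufficiently slowly. In the bounded case we assume $L\ge\ell$. A \textit{sequence} always consists of distinct elements of $X$, and $T^i$ is the set of the first $i$ entries of a sequence $T$. For $S\subset[\ell]$ with $|S|\le L$ and a sequence $T$ of length at least $m-|S|$, put
$$f(S,T)=\big|\{k\in[L]:S\cup T^{m+1-k-|S|}\in\ff\}\big|,\qquad f(T)=f(\emptyset,T).$$
The values of $k$ counted here form an initial segment of $[L]$. For $\pp$ in place of $\ff$, we would have $f(S,T)=|S\cap[r]|$. For a uniformly random $T$, define
$$\alpha=\E f(T),\qquad x=\E f(\{\ell\},T),\qquad g=\big(\sqrt\alpha-x/\sqrt q\,\big)_+^2.$$
By shiftedness, $f(S,T)\ge f(T)$. It follows that $\alpha\le x$ and $\rho\le x$.

\begin{cla}\label{swap}
There is an involution $(T,T')\mapsto(\tilde T,\tilde T')$ on pairs of disjoint sequences of length $m$ with the following properties. It exchanges the entries of $T$ and $T'$ after some position, which depends on the pair. For a uniformly random pair,
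$$\E\max\{f(T)+f(T'),\,f(\tilde T)+f(\tilde T')\}\ge2\alpha+2(1-\lambda^2)g.$$
\end{cla}
\begin{proof}
We may assume $g>0$, so that $\theta:=x/\sqrt{q\alpha}<1$. Reveal the entries of $T$ and $T'$ alternately. Given the first $k$ entries of both, let $\mu_k$ and $\hat\mu_k$ be the conditional expectations of $f(T)$ and $f(\{\ell\},T)$. Define $\mu'_k,\hat\mu'_k$ likewise for $T'$. Clearly $\mu_k\le\hat\mu_k$.

Suppose that the next entry $z$ of $T$ is being revealed. Transposing two possible values of $z$ and using shiftedness, we see that the new expectation of $f(\{\ell\},T)$ is non-increasing in $z$, while that of $f(\{\ell\},T')$ is non-decreasing. So their covariance is non-positive. The same applies to the entries of $T'$, and therefore $\hat\mu_k\hat\mu'_k$ is a supermartingale.

Next we show that
\begin{equation}\label{jump}
q\mu_{k+1}\le\hat\mu_k,\qquad q\mu'_{k+1}\le\hat\mu'_k.
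\end{equation}
By symmetry it is enough to treat $T$. Let $P$ be its initial segment of length $k$, let $U$ be the set of the $N-2k$ unrevealed elements, and let $z,z'$ be the next entries of $T,T'$. Then $\hat\mu_k=\E f(\{\ell\},PR)$, where $R$ is a random sequence of length $m-k-1$ in $U$. It avoids $z'$ with probability at least $q$, and we condition on this event. Form $R^*$ from $R$ by replacing $z$, if present, by a random unused element of $U\setminus\{z,z'\}$. Then $R^*$ is uniform in $U\setminus\{z,z'\}$, so $\mu_{k+1}=\E f(PzR^*)$. Each set $\{\ell\}\cup(PR)^{i-1}$ is obtained from $(PzR^*)^i$ by replacing one element by $\ell$. Hence $f(\{\ell\},PR)\ge f(PzR^*)$, and \eqref{jump} follows.

Stop at the first $k$ with $\max\{\hat\mu_k,\hat\mu'_k\}\ge q\theta$, or at $k=m$ if there is none, and exchange the remaining tails $Q,Q'$. This defines an involution. We omit the index for values at the stopping time and put $\Delta=\mu-\mu'$. Then $|\Delta|\le\theta$: this follows from \eqref{jump} if $k>0$, and $\Delta=0$ if $k=0$. Also $\min\{\mu,\mu'\}\le\hat\mu\hat\mu'/(q\theta)$. Indeed, this is clear if the threshold was reached, and otherwise $\mu=\mu'=0$ by integrality. Optional stopping gives
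$$\E|\Delta|=2\alpha-2\E\min\{\mu,\mu'\}\ge2\alpha-\frac{2x^2}{q\theta}=2\alp(1-\theta).$$

Condition on the initial segments $P,P'$ at the stopping time, and put $\phi(Q)=f(PQ)-f(P'Q)$. This function is integer-valued with mean $\Delta$, and the two sums in the claim differ by $\phi(Q)-\phi(Q')$. The tails have length $m-k$ and are drawn from at least $s(m-k)-1$ elements, so the factor in \eqref{kn2} is at most $\lambda^2$. Apply \eqref{kn2} to the indicators of the events $\phi\ge i$, and let $\pi_i$ be their probabilities. We get
$$\tfrac12\E|\phi(Q)-\phi(Q')|\ge(1-\lambda^2)\sum_{i=1-L}^L\pi_i(1-\pi_i)\ge(1-\lambda^2)|\Delta|(1-|\Delta|).$$
The last step holds because the sum is the variance of a sum of independent Bernoulli variables, which is integer-valued with mean $L+\Delta$. Both sums in the claim have mean $2\alpha$. So their maximum has mean at least $2\alpha+2(1-\lambda^2)\alpha(1-\theta)^2$, and $\alpha(1-\theta)^2=g$.
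\end{proof}

\medskip\noindent\textbf{Stage 4. Averaging over partitions.}

Consider disjoint sequences $T_1,\dots,T_s$ with \textit{cores} $K_i=T_i^{m-2L}$ and \textit{pool} $\Pi=X\setminus\bigcup_iK_i$. For $S\subset[\ell]$ with $|S|\le L$, a \textit{completion} of $S\cup K_i$ is its union with a subset of $\Pi$. We define a penalty $\xi(S,K_i)$, which also depends on $\Pi$.
\begin{itemize}
\item In the bounded case, it is the number of $k\in[sL]$ such that some completion of size $m+k$ is missing.
\item In the unbounded case, it is $sL5^{2L+1}$ times the proportion of missing sets among the completions of size $m+1$.
\end{itemize}
By shiftedness, $\xi(S,K_i)\le\xi(\emptyset,K_i)$.

\begin{cla}\label{pack}
Let $S_1,\dots,S_s$ partition $[\ell]$, with $0\le|S_i|\le L$, and let $T_i$ have length at least $m-|S_i|$. Put $f_i=f(S_i,T_i)$ and $\xi_i=\xi(S_i,K_i)$. Then
$$\sum_if_i\le r+\sum_i\xi_i.$$
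In the bounded case the last sum may be restricted to the $i$ with $f_i=0$. In the unbounded case it is at least $sL$ whenever $\sum_if_i>r$.
\end{cla}
\begin{proof}
If $f_i\ge1$, then $S_i$ and an initial segment of $T_i$ form a member $F_i\in\ff$ of size $m+1-f_i$.

In the bounded case, suppose that the restricted inequality fails. For $f_i=0$ we then have $\xi_i<sL$, so all completions of $S_i\cup K_i$ of size $m+1+\xi_i$ lie in $\ff$. These sizes and the sizes of the $F_i$ add up to at most $s(m+1)-\ell=n$. So the completions can be chosen to form, with the $F_i$, a matching of size $s$, a contradiction.

In the unbounded case, suppose $\sum f_i\ge\ell$, and keep at most $\ell$ of the $F_i$ whose values $f_i$ sum to at least $\ell$. The unused part of $\Pi$ suffices to complete all the other sets $S_i\cup K_i$ disjointly to size $m+1$. There are at least $c$ of them, and each needs between $L+1$ and $2L+1$ elements. Complete them at random. The unused part has at least $c(L+1)$ elements and $|\Pi|\le2s(L+1)$, so each completion is at most $5^{2L+1}$ times as likely as under uniform sampling from $\Pi$. One of the completions is always missing. Thus $\sum\xi_i\ge sL\ge\sum f_i$.
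\end{proof}

From now on $0\le j\le\min\{\ell,L\}$. For a random $j$-subset $S$ of $[\ell]$ and random sequences, put
$$\delta_j=\E f(S,T)-\frac{jr}\ell,\qquad B_j=\E\xi(S,K_1),\qquad\tau_j=\binom\ell j\lambda^j,\qquad B=\sum_j\tau_jB_j.$$
Note that $\delta_0=\alpha$. We have
\begin{equation}\label{B}
B\le\lambda Y+o(1)\ \text{ in the bounded case},\qquad\lambda B\le o(1)Y\ \text{ in the unbounded case}.
\end{equation}
To see this, note that $(1+o(1))\tau_j\lambda^{-k}\binom Nm$ sets of size $m+k$ meet $[\ell]$ in $j$ elements. In the unbounded case this gives $B=O(L5^{2L})Y$. In the bounded case we also use Claim~\ref{neutral} and a union bound. They show that, with probability $1-o(1/L)$, whether a completion is missing depends only on its size.

For $j\ge1$, put $k_j=\lfloor\ell/j\rfloor$, $l_j=\ell-jk_j$ and $n_j=s-k_j-l_j\ge c$. Put $\eta=(1-\lambda^2)\max\{\frac23,1-\frac1r\}$. Let $C=s$ in the bounded case and $C=3$ in the unbounded case.

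\begin{cla}\label{avg}
For $j\ge1$ we have
\begin{align}
k_j\delta_j+l_j\delta_1+n_j(\alpha+\eta g)&\le k_jB_j+l_jB_1+2n_jB_0,\label{av1}\\
\ell\delta_1+cx&\le cCB_0.\label{av2}
\end{align}
\end{cla}
\begin{proof}
Split $[\ell]$ at random into parts $S_i$, of which $k_j$ have size $j$, a further $l_j$ are singletons, and $n_j$ are empty. Take random disjoint sequences $T_i$ of lengths $m-|S_i|$. Form $\lfloor n_j/2\rfloor$ pairs among the sequences with $S_i=\emptyset$, and in each pair use the better of the two alternatives in Claim~\ref{swap}. This does not change the pool. Apply Claim~\ref{pack}, bounding the penalties of a pair by the total over both alternatives. Each alternative is uniformly distributed, and $2(1-\lambda^2)\lfloor n_j/2\rfloor\ge\eta n_j$. Taking expectations gives \eqref{av1}.

For \eqref{av2}, take $s$ random disjoint sequences of length $m-1$. Put
$$v_i=f(\{\min(i,\ell)\},T_i),\qquad V=\sum_iv_i,\qquad\Xi=\sum_i\xi(\emptyset,K_i).$$
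Then $\E V=r+\ell\delta_1+cx$ and $\E\Xi=sB_0$. For any $\ell$-set $I\subset[s]$, we can distribute $[\ell]$ among the indices in $I$ so that $i$ gets one element not exceeding $\min(i,\ell)$. Claim~\ref{pack} then applies with $f_i\ge v_i$ for $i\in I$. Let $I$ index the $\ell$ largest $v_i$. In the unbounded case, $V>r$ implies $\sum_Iv_i>r$ and hence $\Xi\ge sL\ge V$. So $V\le r+\Xi$, which suffices.

In the bounded case we show that $V\le r+c\Xi$. This is immediate if at most $\ell$ of the $v_i$ are positive. Suppose that more than $\ell$, but not all, are positive, and let $v=\min_Iv_i\ge1$. Then $v\le\ell v-r\le\Xi$, so $V\le r+\Xi+(c-1)v\le r+c\Xi$. Finally, suppose that all $v_i$ are positive. Averaging the restricted inequality of Claim~\ref{pack} over all $I$ gives $\ell V\le sr+c\Xi$. Since $V\ge s$, we get $s\le c\Xi$, and then $V\le c\Xi$.
\end{proof}

\medskip\noindent\textbf{Stage 5. Bounding the lower layers.}

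For $k\in[L]$, consider the $(m+1-k)$-sets that meet $[\ell]$ in $j$ elements. Let $w_{j,k}\binom Nm$ be their number, and let $e_{j,k}$ and $d_{j,k}$ be the proportions of them in $\ff\setminus\pp$ and in $\pp\setminus\ff$. Then $w_{j,k}\le\tau_j\lambda^{k-1}$, with equality up to a factor $1+O(L^2/m)$, and $w_{j,k+1}\le\lambda w_{j,k}$. The definition of $\pp$ shows that $e_{j,k}=0$ for $k<j$ and $d_{j,k}=0$ for $k>j$. Likewise, no set of $\ff\setminus\pp$ on these layers meets $[\ell]$ in more than $L$ elements. Hence
\begin{equation}\label{expand}
\delta_j=\sum_{k\le L}(e_{j,k}-d_{j,k}),\qquad D_k\le\sum_jw_{j,k}(e_{j,k}-d_{j,k}),\qquad\sum_{k>L}D_k\le O(\lambda^L)=o(\lambda^2).
\end{equation}

We first check that
\begin{equation}\label{apriori}
\alpha\le0.53q.
\end{equation}
In the unbounded case, \eqref{main} and Claim~\ref{top} give $Y=O(\lambda)$, so $B=o(1)$. Since $\ell\delta_1\ge\ell\alpha-r$, inequality \eqref{av1} with $j=1$ gives $\alpha\le r/s+o(1)\le q/2+o(1)$.

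In the bounded case, apply Claim~\ref{pack} after assigning each element of $[\ell]$ to an independent uniformly random part. This gives $\sum_j\tau_j\delta_j\le B$ and $\alpha\le r/s+q^\ell B$. By \eqref{main}, \eqref{B} and \eqref{expand},
$$(s-1)B-o(1)\le\sum_j\tau_j\delta_j+\sum_j\tau_j\sum_{k\ge2}d_{j,k}\le B+q^{-\ell}\binom r2p^2.$$
Thus $\alpha/q\le\frac12+\binom r2\frac{\lambda^2}{s-2}+o(1)\le\frac12+\frac1{48}+o(1)$, which proves \eqref{apriori}.

Compared with plain averaging, \eqref{av1} gains a multiple of $g$, and \eqref{av2} gains a multiple of $x-\alpha$. These two quantities cannot both be small.

\begin{cla}\label{calc}
We have $\frac23g+\frac13\max\{g,x-\alpha\}\ge G$, where $G:=\min\{x/4,\,0.028q\}$.
\end{cla}
\begin{proof}
Put $a=\alpha/q$, $u=x/q$ and $h=G/q$, so that $g/q=(\sqrt a-u)_+^2$. By concavity and \eqref{apriori},
\begin{equation}\label{conc}
\sqrt a-a\ge0.028+\sqrt{0.028}\qquad\text{if }a\ge0.09.
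\end{equation}
Let $u-a\le h$. If $u\le\frac18$, then $\sqrt a-\sqrt h\ge\frac{\sqrt3-1}2\sqrt u\ge u$. If $u>\frac18$, then \eqref{conc} applies. In both cases $\sqrt a-u\ge\sqrt h$, so $g\ge G$.

Now let $u-a>h$. We show that $\psi:=\frac13(u-a)+\frac23(\sqrt a-u)_+^2\ge h$. Completing the square gives $\psi\ge\frac13u(1-2u)$, which suffices for $u\le\frac38$. If $u>\frac38$ and $a<0.09$, the first term of $\psi$ suffices. If $a\ge0.09$, note that $\psi$ is non-decreasing in $u\ge a$, because $\sqrt a-a\le\frac14$. By \eqref{conc}, it is at least $h$ already at $u=a+h$.
\end{proof}

We now combine the inequalities of Claim~\ref{avg}. Take numbers $0\le P_j\le\tau_j$ for $j\ge1$, with $P_1=(1-o(1))\tau_1$. For $j\ge2$, multiply \eqref{av1} by $P_j/k_j$. The terms $l_j\delta_1$ then get total coefficient at most $\tau_1/4$. Indeed, $\tau_j/\tau_1\le2^{1-j}/j!$. For $\ell=3$ only $j=2$ contributes. For $\ell\ge4$ we use $l_2/k_2\le\frac12$ and $\sum_{j\ge3}(j-1)2^{1-j}/j!<\frac18$.

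Add the multiple of \eqref{av1} with $j=1$ that brings the coefficient of $\delta_1$ up to $P_1$. Each partition of $[\ell]$ that we used has $s$ parts and $\ell$ elements, so the total coefficient of $\alpha$ is
$$P_0=\sum_{j\ge1}P_j\Big(\frac{js}\ell-1\Big)\le\sum_{j=1}^\ell\binom\ell j\lambda^j\Big(\frac{js}\ell-1\Big)=1.$$
The inequality with $j=1$ contributes at least $(\frac34-o(1))c\lambda\ge\frac13$ to $P_0$. If $x-\alpha>g$, we replace a part of it that contributes $P_0/3$ by the same multiple of \eqref{av2}. By Claim~\ref{calc}, in either case
\begin{equation}\label{comb}
P_0\alpha+\sum_{j\ge1}P_j\delta_j\le\frac{C+4}3B-P_0\eta G.
\end{equation}

\begin{cla}\label{low}
We have $\Lambda\le\frac{C+4}3B-\sigma+o(\lambda)$, where
$$\sigma=\tfrac58G\quad\text{for }s\in\{5,6\},\qquad\sigma=\min\Big\{\frac x{25},\ 0.0004+\frac\lambda{50}\Big\}\quad\text{for }s\ge7.$$
\end{cla}
\begin{proof}
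Put $w'_{j,1}=w_{j,1}$, and $w'_{j,k}=w_{j,k}/\lambda$ for $k\ge2$. These numbers are non-increasing in $k$ and at most $\tau_j$, and they are asymptotic to $\tau_j$ for $k\le2$. By \eqref{expand},
\begin{equation}\label{Lam}
\Lambda\le\sum_{j,k}w'_{j,k}(e_{j,k}-d_{j,k})+o(\lambda).
\end{equation}

Suppose first that $s\ge7$ and $G=x/4$. Take $P_j=w'_{j,j}$ for $j\ge1$. The terms $e_{j,k}$ occur only for $k\ge j$, and the terms $d_{j,k}$ only for $k\le j$. So the sum in \eqref{Lam} is at most $\alpha+\sum_{j\ge1}P_j\delta_j$. The terms $j=1,2$ of $P_0$ show that
$$1-P_0\le\binom r2\lambda^2+o(1)\le\frac{r-1}{8r}+o(1).$$
The assertion follows from \eqref{comb}, because
$$P_0\eta G-(1-P_0)\alpha\ge\frac{r-1}r\Big(\frac78\cdot\frac{15}{16}\cdot\frac14-\frac18-o(1)\Big)x\ge\frac x{25}.$$

In all other cases take $P_j=\tau_j$, so that $P_0=1-o(1)$. The sum in \eqref{Lam} exceeds $\sum_{j\ge0}\tau_j\delta_j$ by at most $o(1)$ plus
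$$\sum_j\tau_j\sum_{k\ge3}d_{j,k}\le\frac1q\sum_{i\ge3}(i-2)\binom ri\lambda^i\le\frac{(r-1)(r-2)}{qr^2}\sum_{i\ge3}\frac{i-2}{2^ii!}.$$
For $s\in\{5,6\}$ we have $r=2$, so this loss vanishes, and \eqref{comb} with $\eta\ge\frac58$ completes the proof. For $s\ge7$ we have $G=0.028q$. The last series equals $\frac52-\frac32\sqrt e<0.027$, and $q^2(1-\lambda^2)=1-\frac2s\ge1-\frac1r$. So $\eta G$ exceeds the loss by at least
$$\frac{r-1}{qr}\Big(0.028\Big(1-\frac1r\Big)-0.027\Big(1-\frac2r\Big)\Big)\ge0.0005+\frac{0.013}r\ge\sigma+0.0001.$$
The spare constant absorbs the terms $o(1)$.
\end{proof}

\medskip\noindent\textbf{Stage 6. Completing the proof.}

We show that $x=o(\lambda)$. In the unbounded case, substitute Claims~\ref{top} and~\ref{low} into \eqref{main} and use \eqref{B}. This gives $Y\le o(1)Y-\lambda\sigma+o(\lambda^2)$. Hence $\sigma=o(\lambda)$, and so $x=o(\lambda)$.

In the bounded case, the same substitution produces $Y$ on the right with the coefficient
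$$(1-\lambda)\kappa+\lambda^2\,\frac{s+4}3=1-\lambda^2\,\frac{s-5}3\le1.$$
Therefore
\begin{equation}\label{final}
\sigma\le(s-2)q^{-\ell}\varepsilon_s+o(1).
\end{equation}
If $x>\lambda/4$, then the definition of $\sigma$ and \eqref{eps} give the following bounds, which contradict \eqref{final}.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
&$s=5$&$s=6$&$s\ge7$\\ \hline
lower bound for $\sigma$&$0.0097$&$0.0078$&$1/(100(s-1))$\\ \hline
upper bound for $(s-2)q^{-\ell}\varepsilon_s$&$0.0095$&$0.0035$&$1/(100s)$\\ \hline
\end{tabular}
\end{center}
Thus $\rho\le x\le\lambda/4$. Since $\kappa>1$, we may now use Claim~\ref{local}(i) in place of Claim~\ref{top}. This gives \eqref{final} with $0$ in place of $\varepsilon_s$, so again $x=o(\lambda)$.

In both cases, $D_1+M=|\ff^{(m)}\setminus\pp|/\binom Nm\le\alpha+\lambda x=o(\lambda)$. Claim~\ref{low} and \eqref{B} give $\lambda\Lambda\le\frac3{16}Y+o(\lambda)$. By \eqref{main},
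$$\tfrac{13}{16}Y+(1-\lambda)M\le o(\lambda).$$
Claim~\ref{local}(ii) now shows that $\ff=\pp$, contrary to the choice of the sequence. This proves the statement made at the beginning of the section.

\section{Proof of Theorems \ref{thm1} and \ref{thm2} in the remaining cases}

\subsection{Families that are not shifted}
Let the parameters be as in Theorem~\ref{thm2}, and let $\nu(\ff)<s$ and $|\ff|=e(n,s)$. Assume first that $\emptyset\notin\ff$. Repeated shifts give a shifted family of the same size. It is an up-set, since adding supersets of its members does not increase $\nu$. By the previous section, it equals $\pp$.

It remains to undo the shifts, for which we adapt the coloring argument of \cite[Lemma~3]{EMC}. Suppose that $\nu(\g)<s$ and that the $(i,j)$-shift of $\g$ is a copy of $\pp$, with the weights described in the introduction. The shift can have changed $\g$ only if $i$ has weight 2 and $j$ has weight 1. In that case, for each set $U$ of weight $m-1$ that avoids $i$ and $j$, exactly one of $U\cup\{i\}$ and $U\cup\{j\}$ is in $\g$. Color $U$ accordingly. On all other sets, $\g$ agrees with the copy of $\pp$.

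Two disjoint sets of different colors would give two disjoint members of $\g$ that leave weight $(s-2)(m+1)$ uncovered. At most $r-1\le s-2$ uncovered elements have weight 2, so the uncovered part splits into $s-2$ sets of weight $m+1$. This contradicts $\nu(\g)<s$. Since any two colored sets are both disjoint from some third one, all colors agree. Hence $\g$ is a copy of $\pp$, and by induction so is $\ff$.

Finally, suppose that $\emptyset\in\ff$. Then $\nu(\ff\setminus\{\emptyset\})\le s-2$, so replacing $\emptyset$ by any set outside $\ff$ gives another extremal family. Thus $\ff\setminus\{\emptyset\}$ is a copy of $\pp$ with one set deleted. Such a family still contains $r$ sets of size $m$ and $c$ sets of size $m+1$ that are pairwise disjoint, a contradiction. Theorem~\ref{thm2} is proved.

\subsection{The cases $m<m_0$ and $\ell\le2$}
The conjecture holds for $\ell\le2$ by \cite{Kl,Q,FK1,FK2}, for $m=1$ by \cite{FK1}, and for $m=2$ by \cite{KS1}. For each $3\le m<m_0$, it holds for all $s\ge s_0(m)$ by \cite{CW}. Together with Theorem~\ref{thm2}, these results leave only finitely many triples $(s,m,\ell)$. This proves Theorem~\ref{thm1}.

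\end{document}
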